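\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Budzik's Conjecture}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Supermatrix Invariants and Frobenius's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Budzik conjectured in~\cite{Bu}, and Berele proved in~\cite{Be}, that
the Poincar\'e series of the invariants of the general linear supergroup
is a finite sum of complex integrals. Berele's proof draws on the
structure theory of hook Schur functions, with one argument for typical
partitions and another for atypical ones. We give a short proof which
needs only Frobenius's character formula and the involution~$\omega$,
and in which atypical partitions never arise. The formula for
concomitants follows at once.
\end{abstract}

\section{Budzik's Conjecture}
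Although it comes from invariant theory, the conjecture is an identity
for characters of symmetric groups, and we state it in that form, with
the notation of~\cite{Be}.

For a partition $\lambda$ of $n$, write $\lambda'$ for its conjugate and
$\chi^\lambda$ for its irreducible $S_n$-character. For integers
$k,\ell\ge0$, the hook $H(k,\ell)$ consists of the partitions $\mu$ with
$\mu_{k+1}\le\ell$. A hook with a negative index is taken to be empty.
Let $m_\lambda(k,\ell)$ be the multiplicity of $\chi^\lambda$ in
$\sum\chi^\mu\otimes\chi^\mu$, where $\mu$ runs over the partitions of
$n$ in $H(k,\ell)$. The characters of $S_n$ being real,
\begin{equation}\label{eq:m}
m_\lambda(k,\ell)=\frac1{n!}\sum_{\sigma\in S_n}\chi^\lambda(\sigma)
\sum_{\substack{\mu\vdash n\\ \mu\in H(k,\ell)}}\chi^\mu(\sigma)^2 .
\end{equation}
These numbers are collected in the series
$$P(k,\ell;a,b)=\sum_\lambda m_\lambda(k,\ell)\,
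HS_\lambda(t_1,\ldots,t_a;u_1,\ldots,u_b),$$
where $HS_\lambda(X;Y)=\sum_{\mu\subseteq\lambda}
s_\mu(X)s_{\lambda'/\mu'}(Y)$ is the hook Schur function of~\cite{BR}.
This is the Poincar\'e series of the ring generated by the supertraces
of words in $a$ even and $b$ odd generic supermatrices of size
$(k|\ell)$. For $b=0$ it counts the polynomial invariants of $a$
supermatrices under simultaneous conjugation; see \cite{B,Be}. These
interpretations are not used below.

Let $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_\ell\}$, form the
multisets $Z_0=XX^{-1}\cup YY^{-1}$ and $Z_1=XY^{-1}\cup X^{-1}Y$, and put
$$\Delta=\frac{\prod_{i\ne j}(1-x_i/x_j)\prod_{i\ne j}(1-y_i/y_j)}
{\prod_{i,j}(1+x_i/y_j)(1+y_j/x_i)}.$$
Fix $\epsilon>0$. We write $\oint f$ for the integral of $f$ against
$\prod\frac{dx_j}{2\pi ix_j}\prod\frac{dy_j}{2\pi iy_j}$ over the torus
on which all $|x_j|=1+\epsilon$ and all $|y_j|=1$. Thus $\oint f$ is the
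constant term of the Laurent series of $f$ on that torus. Define
\begin{equation}\label{eq:mprime}
m'_\lambda(k,\ell)=\frac1{k!\,\ell!}\oint HS_\lambda(Z_0;Z_1)\,\Delta ,
\end{equation}
and let $P'$ be the series formed like $P$ from the $m'_\lambda$.
Berele showed in~\cite{B} that $m'_\lambda=m_\lambda$ when $\lambda$ is
sufficiently large. Budzik~\cite{Bu} proposed an exact relation, which
is formulated in~\cite{Be} as follows.

\begin{conj}
For all $k,\ell\ge0$ and all partitions $\lambda$,
$$m'_\lambda(k,\ell)=m_\lambda(k,\ell)-m_\lambda(k-1,\ell-1).$$
\end{conj}

The differences telescope, giving
\begin{align}
m_\lambda(k,\ell)&=\sum_{i=0}^{\min(k,\ell)}m'_\lambda(k-i,\ell-i),
\label{eq:A}\\
P(k,\ell;a,b)&=\sum_{i=0}^{\min(k,\ell)}P'(k-i,\ell-i;a,b).\label{eq:B}
\end{align}

The only earlier proof that we know of is Berele's~\cite{Be}. It
computes the inner products of hook Schur functions with respect
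to~$\Delta$ in three cases. Partitions outside the hook are removed by
the hook theorem. Typical partitions are handled by the factorization
theorem of Berele and Regev~\cite{BR}. The remaining ones require the
Sergeev--Pragacz formula (quoted there from J\'ozefiak and Pragacz),
followed by degree estimates and a deformation of contours. A theorem of
Rosas~\cite{R} then converts these inner products into multiplicities.

We keep Berele's inner product, but assume none of these results and
make no division into cases. On power sums the inner product pairs two
Laurent expansions. One has no negative powers of the $y_j$ and the
other has no negative powers of the $x_i$, so only ordinary monomials
contribute. Up to permutation, the contributing monomials are indexed by
the typical partitions, and their coefficients are character values by
Frobenius's formula.

The tools have precedents. For $\ell=0$ the argument is the classical
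one behind Weyl's character formula, and our splitting of $\Delta$ into
two factors occurs in~\cite{B}. The device of applying $\omega$ to part
of the variables in a classical identity is well known. Kwon~\cite{K}
uses it to derive the Weyl type formula of Cheng and Zhang~\cite{CZ} for
hook Schur functions, a close relative of Lemma~\ref{lem:coeff} below.
For $k=\ell$ the exponents in that lemma are Frobenius coordinates, and
such formulas are familiar from the boson--fermion correspondence;
see \cite{Mu,E} for free fermions and related integrals. Our
contribution is the observation that these particular coefficients
determine the whole integral.

\section{Properties of Symmetric Functions}
We use the symmetric functions $e_d$, $h_d$, $p_d$ and $s_\lambda$, with
rational coefficients. For $\sigma\in S_n$, let $p_\sigma$ be the
product of the $p_d$ over the cycle lengths $d$ of~$\sigma$. The proof
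rests on two textbook theorems, for which see
\cite[Ch.~I, \S\S2, 3, 5, 7]{M}.

\begin{thm}[Frobenius]\label{thm:frob}
For $\sigma\in S_n$ and $\lambda\vdash n$,
$$p_\sigma=\sum_{\mu\vdash n}\chi^\mu(\sigma)s_\mu,\qquad
s_\lambda=\frac1{n!}\sum_{\tau\in S_n}\chi^\lambda(\tau)p_\tau .$$
\end{thm}

\begin{thm}[The Involution $\omega$]\label{thm:omega}
The ring of symmetric functions has an automorphism $\omega$ with
$\omega e_d=h_d$, $\omega p_d=(-1)^{d-1}p_d$ and
$\omega s_{\lambda/\mu}=s_{\lambda'/\mu'}$.
\end{thm}

Together they give $\chi^{\mu'}(\sigma)=\sgn(\sigma)\chi^\mu(\sigma)$.
Now set
$$p_d(X;Y)=p_d(X)+(-1)^{d-1}p_d(Y),$$
and let $p_\sigma(X;Y)$ be the corresponding product. Expand
$s_\lambda(X\cup Y)=\sum_\mu s_\mu(X)s_{\lambda/\mu}(Y)$ by
Theorem~\ref{thm:frob}, with $Y$ infinite for the moment, and apply
$\omega$ in~$Y$. The result is
\begin{equation}\label{eq:HS}
HS_\lambda(X;Y)=\frac1{n!}\sum_{\sigma\in S_n}
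\chi^\lambda(\sigma)p_\sigma(X;Y),
\end{equation}
which we may specialize to any two finite multisets.

Put $V(X)=\prod_{i<j}(x_i-x_j)$ and $\delta_k=(k-1,\ldots,1,0)$. For a
partition $\alpha$ with at most $k=|X|$ parts, let
$$[\alpha]_X\,f=\text{the coefficient of $X^{\alpha+\delta_k}$ in
$V(X)f$},$$
and likewise for other sets of variables. Recall that
$V(X)s_\nu(X)=\det(x_i^{\nu_j+k-j})$ if $\nu$ has at most $k$ parts, and
that $s_\nu(X)=0$ otherwise. So for a symmetric function $f$, the number
$[\alpha]_Xf(X)$ is the coefficient of $s_\alpha$ in~$f$. In particular,
\begin{equation}\label{eq:two}
[\mu]_W\,p_\sigma(W)=\chi^\mu(\sigma)\qquad\text{and}\qquad
[\beta']_W\,f(W)=[\beta]_Y\,(\omega f)(Y),
\end{equation}
whenever $\mu\vdash n$, $\sigma\in S_n$, and each set has at least as
many variables as the partition attached to it has parts.

Finally, the members of $H'(k,\ell)=H(k,\ell)\setminus H(k-1,\ell-1)$
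are called \emph{typical}. They are the partitions in the hook which
contain the $k\times\ell$ rectangle. Hence the formula
\begin{equation}\label{eq:typ}
\mu=(\ell+\alpha_1,\ldots,\ell+\alpha_k,\beta'_1,\beta'_2,\ldots)
\end{equation}
matches them bijectively with the pairs $(\alpha,\beta)$ of partitions
having at most $k$ and at most $\ell$ parts, respectively. Here
$|\mu|=k\ell+|\alpha|+|\beta|$, and $\mu'\in H'(\ell,k)$ corresponds to
$(\beta,\alpha)$. All of this holds when $k$ or $\ell$ is zero as well.

\section{The Inner Product}
Following \cite{Be}, put
$$\langle f,g\rangle=\frac1{k!\,\ell!}\oint
f(X;Y)\,g(X^{-1};Y^{-1})\,\Delta .$$
Our aim in this section is to evaluate this form on the power sums
$p_\sigma(X;Y)$. The answer is Berele's orthogonality relations, written
in a different basis.

\begin{lem}\label{lem:main}
For $\sigma,\tau\in S_n$,
$$\langle p_\sigma,p_\tau\rangle=
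\sum_{\substack{\mu\vdash n\\ \mu\in H'(k,\ell)}}
\chi^\mu(\sigma)\chi^\mu(\tau).$$
\end{lem}

For the proof, consider the rational function
$$F_\sigma(X;Y)=\frac{V(X)V(Y)\,p_\sigma(X;Y)}{\prod_{i,j}(x_i+y_j)} .$$
Let $F^+_\sigma$ and $F^-_\sigma$ be the Laurent series obtained from it
by expanding every $(x_i+y_j)^{-1}$ as
$$x_i^{-1}\sum_{d\ge0}(-y_j/x_i)^d\qquad\text{and as}\qquad
y_j^{-1}\sum_{d\ge0}(-x_i/y_j)^d,$$
respectively.

\begin{lem}\label{lem:coeff}
Let $\sigma\in S_n$ and let $\mu\vdash n$ be given by~\eqref{eq:typ}.
Then $X^{\alpha+\delta_k}Y^{\beta+\delta_\ell}$ has coefficient
$\chi^\mu(\sigma)$ in both $F^+_\sigma$ and $F^-_\sigma$.
\end{lem}
\begin{proof}
Take new variables $W=\{w_1,\ldots,w_n\}$. By the first identity
in~\eqref{eq:two}, used in the variables $X\cup W$, the value
$\chi^\mu(\sigma)$ is the coefficient of
$(x_1\cdots x_k)^{\ell+n}X^{\alpha+\delta_k}W^{\beta'+\delta_n}$ in
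$$V(X)V(W)\prod_{i,j}(x_i-w_j)\;p_\sigma(X\cup W).$$
Divide by $(x_1\cdots x_k)^{\ell+n}$, and then use the second identity
in~\eqref{eq:two}:
\begin{align*}
\chi^\mu(\sigma)
&=[\alpha]_X[\beta']_W\;(x_1\cdots x_k)^{-\ell}
\prod_{i,j}(1-w_j/x_i)\;p_\sigma(X\cup W)\\
&=[\alpha]_X[\beta]_Y\;(x_1\cdots x_k)^{-\ell}
\prod_{i,j}(1+y_j/x_i)^{-1}\;p_\sigma(X;Y).
\end{align*}
In the second step $\omega$ acts degree by degree, with the $x_i$ as
scalars. It turns $\prod_j(1-w_j/x_i)=\sum_d(-x_i)^{-d}e_d(W)$ into
$\sum_d(-x_i)^{-d}h_d(Y)=\prod_j(1+y_j/x_i)^{-1}$, and it turns
$p_d(X)+p_d(W)$ into $p_d(X;Y)$. The last line of the display is the
required coefficient of~$F^+_\sigma$.

Since $p_d(X;Y)=(-1)^{d-1}p_d(Y;X)$, we have
$F^-_\sigma(X;Y)=\sgn(\sigma)F^+_\sigma(Y;X)$. The case just proved,
with $X$ and $Y$ exchanged, shows that the coefficient in $F^-_\sigma$
is $\sgn(\sigma)\chi^{\mu'}(\sigma)=\chi^\mu(\sigma)$.
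\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
From $V(X)V(X^{-1})=\prod_{i\ne j}(1-x_i/x_j)$ and
$(x+y)(x^{-1}+y^{-1})=(1+x/y)(1+y/x)$ we get
$$p_\sigma(X;Y)\,p_\tau(X^{-1};Y^{-1})\,\Delta
=F_\sigma(X;Y)\,F_\tau(X^{-1};Y^{-1}).$$
On our torus $|y_j|<|x_i|$ and $|x_i^{-1}|<|y_j^{-1}|$. The two factors
on the right are therefore the sums of the absolutely and uniformly
convergent series $F^+_\sigma(X;Y)$ and $F^-_\tau(X^{-1};Y^{-1})$.
Taking the constant term gives
$$\langle p_\sigma,p_\tau\rangle=\frac1{k!\,\ell!}\sum_M c^+(M)\,c^-(M),$$
where $c^+(M)$ and $c^-(M)$ are the coefficients of the Laurent monomial
$M$ in $F^+_\sigma(X;Y)$ and $F^-_\tau(X;Y)$.

Suppose that $M$ contributes to this sum. It has no negative exponents,
because $F^+_\sigma$ contains no negative power of any $y_j$ and
$F^-_\tau$ contains no negative power of any $x_i$. Both series are
alternating in $X$ and in~$Y$. So the exponents of the $x_i$ in $M$ are
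distinct, as are those of the $y_j$, and the $k!\,\ell!$ monomials in the
$S_k\times S_\ell$-orbit of $M$ contribute equally. Exactly one of them
has the form $X^{\alpha+\delta_k}Y^{\beta+\delta_\ell}$ with $\alpha$
and $\beta$ partitions. Both series are homogeneous of degree
$n-k\ell+|\delta_k|+|\delta_\ell|$, so $k\ell+|\alpha|+|\beta|=n$.
Thus $\langle p_\sigma,p_\tau\rangle$ has one term for each typical
partition $\mu$ of $n$, by~\eqref{eq:typ}, and that term is
$\chi^\mu(\sigma)\chi^\mu(\tau)$, by Lemma~\ref{lem:coeff}.
\end{proof}

To illustrate, let $(k,\ell)=(2,1)$ and $\sigma=(1\,2)\in S_2$. Then
$$F_\sigma=-(x_1-x_2)+\frac{x_1^2}{x_2+y_1}-\frac{x_2^2}{x_1+y_1}.$$
The two expansions have only the terms $-(x_1-x_2)$ in common. The
coefficient of $x_1$ is $-1=\chi^{(1,1)}(\sigma)$, and $(1,1)$ is the
only typical partition of~$2$.

\section{Proof of Budzik's Conjecture}
Multiplying out shows that $p_d(X;Y)\,p_d(X^{-1};Y^{-1})=p_d(Z_0;Z_1)$.
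Hence \eqref{eq:HS} gives, for $\lambda\vdash n$,
\begin{equation}\label{eq:Z}
HS_\lambda(Z_0;Z_1)=\frac1{n!}\sum_{\sigma\in S_n}\chi^\lambda(\sigma)\,
p_\sigma(X;Y)\,p_\sigma(X^{-1};Y^{-1}).
\end{equation}
(This is the power sum form of the case of Rosas's theorem used
in~\cite{Be}.) Substituting in~\eqref{eq:mprime}, we obtain
\begin{align*}
m'_\lambda(k,\ell)
&=\frac1{n!}\sum_{\sigma\in S_n}\chi^\lambda(\sigma)
\langle p_\sigma,p_\sigma\rangle\\
&=\frac1{n!}\sum_{\sigma\in S_n}\chi^\lambda(\sigma)
\sum_{\substack{\mu\vdash n\\ \mu\in H'(k,\ell)}}\chi^\mu(\sigma)^2
&&\text{(by Lemma~\ref{lem:main})}\\
&=m_\lambda(k,\ell)-m_\lambda(k-1,\ell-1)
&&\text{(by \eqref{eq:m})},
\end{align*}
since $H(k-1,\ell-1)\subseteq H(k,\ell)$. This proves the conjecture,
and with it \eqref{eq:A} and~\eqref{eq:B}.\qed

\medskip
As in \cite{B,Be}, each term of \eqref{eq:B} can be written as a single
integral. Start from Cauchy's identity
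$\sum_\lambda s_\lambda(A)s_\lambda(B)=\prod_{v\in A,\,w\in B}(1-vw)^{-1}$,
split each of $A$ and $B$ into two sets, and apply $\omega$ in the
second set of each. This yields the product formula of Berele and
Remmel~\cite{BRem} for $\sum_\lambda HS_\lambda(Z_0;Z_1)HS_\lambda(T;U)$,
and so, as power series in the $t_i$ and $u_j$,
$$P'(k,\ell;a,b)=\frac1{k!\,\ell!}\oint
\prod_{z\in Z_0}\frac{\prod_j(1+zu_j)}{\prod_i(1-zt_i)}
\prod_{z\in Z_1}\frac{\prod_i(1+zt_i)}{\prod_j(1-zu_j)}\;\Delta .$$
For the application of this formula to rationality, which we do not
revisit, see \cite[\S6]{Be}.

\section{Concomitants}
For $\lambda\vdash n$, let $\bar m_\lambda(k,\ell)$ be the multiplicity
of $\chi^\lambda$ in the restriction to $S_n$ of
$\sum\chi^\mu\otimes\chi^\mu$, where $\mu$ now runs over the partitions
of $n+1$ in $H(k,\ell)$. Let $\bar m'_\lambda(k,\ell)$ be given
by~\eqref{eq:mprime} with the extra factor $\sum_{z\in Z_0\cup Z_1}z$ in
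the integrand. Berele \cite[\S5]{Be} relates these numbers by using the
non-degeneracy of the trace and differentiating Poincar\'e series. His
result can also be read directly from Lemma~\ref{lem:main}, in the
spirit of the reciprocity argument given for large $\lambda$ in~\cite{B}.

\begin{thm}[Berele]
For all $k,\ell\ge0$ and all partitions $\lambda$,
$$\bar m'_\lambda(k,\ell)=\bar m_\lambda(k,\ell)-\bar m_\lambda(k-1,\ell-1).$$
\end{thm}
\begin{proof}
The extra factor is $p_1(X;Y)\,p_1(X^{-1};Y^{-1})$, and
$p_1p_\sigma=p_{\bar\sigma}$, where $\bar\sigma\in S_{n+1}$ extends
$\sigma\in S_n$ by a fixed point. By \eqref{eq:Z} and
Lemma~\ref{lem:main},
$$\bar m'_\lambda(k,\ell)
=\frac1{n!}\sum_{\sigma\in S_n}\chi^\lambda(\sigma)
\sum_{\substack{\mu\vdash n+1\\ \mu\in H'(k,\ell)}}\chi^\mu(\bar\sigma)^2,$$
which is the stated difference.
\end{proof}

Telescoping now gives \eqref{eq:A} and \eqref{eq:B} for the
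$\bar m_\lambda$ and their Poincar\'e series.

\begin{thebibliography}{99}
\bibitem{B} A.~Berele, Computing super matrix invariants,
\emph{Adv.\ in Appl.\ Math.} 48 (2012); arXiv:1010.4316.
\bibitem{Be} A.~Berele, Invariants of superalgebras as complex
integrals, arXiv preprint, November 2025.
\bibitem{BR} A.~Berele and A.~Regev, Hook Young diagrams with
applications to combinatorics and to representations of Lie
superalgebras, \emph{Adv.\ Math.} 64 (1987), 118--175.
\bibitem{BRem} A.~Berele and J.~B.~Remmel, Hook flag characters and
their combinatorics, \emph{J.\ Pure Appl.\ Algebra} 35 (1985), 225--245.
\bibitem{Bu} K.~Budzik, Supergroup invariants and the brane/negative
brane expansion, arXiv:2509.20451.
\bibitem{CZ} S.-J.~Cheng and R.~B.~Zhang, An analogue of Kostant's
$\mathfrak u$-cohomology formula for the general linear superalgebra,
\emph{Int.\ Math.\ Res.\ Not.} (2004), 31--53.
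\bibitem{E} D.~S.~Eniceicu, Comments on the giant-graviton expansion of
the superconformal index, arXiv:2302.04887.
\bibitem{K} J.-H.~Kwon, A combinatorial proof of a Weyl type formula for
hook Schur polynomials, \emph{J.\ Algebraic Combin.} 28 (2008);
arXiv:math/0612845.
\bibitem{M} I.~G.~Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Mu} S.~Murthy, Unitary matrix models, free fermion ensembles,
and the giant graviton expansion, arXiv:2202.06897.
\bibitem{R} M.~H.~Rosas, The Kronecker product of Schur functions
indexed by two-row shapes or hook shapes, \emph{J.\ Algebraic Combin.}
14 (2001), 153--173.
\end{thebibliography}
\end{document}
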